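\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\s}{\mathrm{s}}
\newcommand{\hansen}{\mathrm{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\nN}{\overline{N}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Counting faces of Hansen polytopes of split graphs]{A short count of the faces of Hansen polytopes of split graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Freij, Henze, Schmitt and Ziegler that the Hansen polytope of a split graph on $d-1$ nodes has $3^d+p$ nonempty faces, where $p$ counts certain partitions of the node set. In suitable coordinates the polytope is a convex hull of coordinate cubes, and its faces can be read off directly from linear functionals. The same description yields the whole $f$-vector.
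\end{abstract}

\maketitle

\section{Introduction}

Polytopes with $P=-P$ are called \emph{centrally symmetric}, and they are expected to have no fewer faces than the cube of the same dimension. Writing $\s(P)$ for the number of nonempty faces of $P$, including $P$ itself, Kalai's conjecture from 1989 \cite{kalai} reads as follows.

\begin{conjecture*}[$3^d$-conjecture]
If $P$ is a centrally symmetric $d$-polytope, then $\s(P)\ge 3^d$.
\end{conjecture*}

Sanyal, Werner and Ziegler \cite{swz} settled the case $d\le 4$. Chambers and Portnoy \cite{cp} and Sanyal and Winter \cite{sw} proved the conjecture for \emph{unconditional} polytopes, those invariant under all reflections in coordinate hyperplanes, by assigning a different face to each of the $3^d$ sign vectors.

For the Hansen polytopes of split graphs, Freij, Henze, Schmitt and Ziegler \cite[Theorem 4.6]{fhsz} determined $\s(P)-3^d$ exactly. Their proof, the only one we know of, starts from Hansen's facet description for perfect graphs \cite{hansen} and sorts the faces into four classes. One class is handled by polarity, and the main work is a bijection that is verified by a case analysis of vertex-facet incidences.

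We prove the same formula from the definition of the polytope, without facets, polarity or perfect graphs. The key point, which we have not seen stated before, is that a linear map makes the polytope unconditional. The face selected by a linear functional is then visible at once, and all faces fall into two explicit lists. Our linear map extends the one used for a single isolated node in \cite[Theorem 3.3]{fhsz}, and the final inclusion-exclusion step also comes from \cite{fhsz}. The idea of indexing faces by sign vectors appears in \cite{cp,sw}, but we use none of the results of these papers.

Section 2 fixes the notation. Section 3 contains the change of coordinates, the proof of the formula, and its refinement by dimension.

\smallskip

\emph{Conventions.} Graphs are finite and simple, and polytopes are convex. Basic facts on faces can be found in \cite{ziegler}. Statements of \cite{fhsz} are numbered as in the arXiv version.

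\section{Hansen Polytopes}

Let $G$ be a graph on $d-1$ nodes. We index the coordinates of $\rr^d$ by the nodes of $G$ and one further symbol $0$. The unit vectors are $e_i$, and $e_J:=\sum_{i\in J}e_i$.

\begin{definition}[Hansen polytope \cite{hansen}]
The \emph{Hansen polytope} of $G$ is the twisted prism over its stable set polytope, that is,
\[
\hansen(G):=\conv\{\pm(e_0+e_J) : J \text{ a stable set of } G\}.
\]
\end{definition}

For a polytope $P\subseteq\rr^d$ and $w\in\rr^d$, let $P^w$ be the face on which $\langle w,\cdot\rangle$ is maximal. All nonempty faces arise in this way, with $w=0$ giving $P$. We will compare Hansen polytopes with the following polytopes.

\begin{definition}[Coordinate cube]
The \emph{coordinate cube} on an index set $I$ is
\[
Q:=\{x\in\rr^d : |x_i|\le 1 \text{ for } i\in I,\ x_i=0 \text{ for } i\notin I\}.
\]
\end{definition}

The maximum of $\langle w,\cdot\rangle$ on $Q$ is $\sum_{i\in I}|w_i|$, and $Q^w$ is obtained by fixing $x_i=\sign(w_i)$ for all $i\in I$ with $w_i\ne0$. Thus the face $Q^w$ and the signs of $w$ on $I$ determine each other.

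\section{Hansen Polytopes of Split Graphs}

\begin{definition}[Split graph]
A \emph{split graph} $G=C\cup S$ is a graph whose node set is the disjoint union of a clique $C$ and a stable set $S$.
\end{definition}

Fix such a graph on $d-1$ nodes. We treat the index $0$ as an additional clique node without neighbors in $S$, and put $\hC:=C\cup\{0\}$. For $c\in\hC$, let $N(c)$ be the set of neighbors of $c$ in $S$, and let $\nN(c):=S\setminus N(c)$. Finally, let $Q_c$ be the coordinate cube on
\[
I_c:=\{c\}\cup\nN(c).
\]
Note that $I_0$ contains all of $S$.

\subsection{Labeling the faces.}
We begin with the change of coordinates.

\begin{lemma}\label{cubes}
$\hansen(G)$ is linearly isomorphic to $P:=\conv\bigcup_{c\in\hC}Q_c$.
\end{lemma}

\begin{proof}
Put $u_0:=e_0$, and $u_c:=e_0+e_c$ for $c\in C$. A stable set has at most one node in $C$, so $\hansen(G)$ is the convex hull of the points $\pm(u_c+e_J)$ with $c\in\hC$ and $J\subseteq\nN(c)$. The assignment
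\[
u_c\mapsto e_c-e_{\nN(c)}\quad(c\in\hC),\qquad e_s\mapsto 2e_s\quad(s\in S)
\]
takes a basis to a basis, and so defines a linear isomorphism. It sends $\pm(u_c+e_J)$ to $\pm(e_c+e_J-e_{\nN(c)\setminus J})$. As $J$ varies, these are exactly the vertices of $Q_c$.
\end{proof}

The polytope $P$ belongs to the family of unconditional polytopes of graphs studied in \cite{reisner,kos}, the graph being $G$ with the node $0$ joined to $C$.

Now let $w\in\rr^d$. The maximum of $\langle w,\cdot\rangle$ on $Q_c$ equals $\sum_{s\in S}|w_s|+g(c)$, where
\begin{equation}\label{gain}
g(c):=|w_c|-\sum_{s\in N(c)}|w_s|.
\end{equation}

\begin{definition}[Label]
The \emph{label} of $w$ is the pair $(T,\sigma)$, where $T\subseteq\hC$ is the set on which $g$ attains its maximum, and $\sigma\in\{-1,0,1\}^d$ is given by
\[
\sigma_i:=\sign(w_i)\ \text{ for } i\in\bigcup_{c\in T}I_c,\qquad \sigma_i:=0\ \text{ otherwise}.
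\]
\end{definition}

\begin{lemma}\label{labels}
Two vectors define the same face of $P$ if and only if they have the same label.
\end{lemma}

\begin{proof}
Each vertex of $P$ lies in some $Q_c$, so $P^w$ is the convex hull of the sets $P^w\cap Q_c$. Knowing $P^w$ therefore amounts to knowing all these sets. Now $P^w\cap Q_c$ is empty for $c\notin T$. For $c\in T$ it is the nonempty face $Q_c^w$, which determines and is determined by the signs of $w$ on $I_c$.
\end{proof}

\subsection{Counting the faces.}
The excess over $3^d$ is the following number.

\begin{definition}[\cite{fhsz}]
Consider ordered partitions $C=C^+\cup C^-\cup C^0$ and $S=S^+\cup S^-\cup S^0$, with empty parts allowed, and put $X:=C^+\cup C^-$ and $Y:=S^+\cup S^-$. Let $p_G(C,S)$ be the number of choices for which $X\cup Y\ne\emptyset$ and
\begin{itemize}
\item[(A)] each node of $X$ has a neighbor in $Y$,
\item[(B)] each node of $Y$ has a nonneighbor in $X$.
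\end{itemize}
\end{definition}

\begin{theorem}[Freij, Henze, Schmitt and Ziegler]\label{main}
Every split graph $G=C\cup S$ on $d-1$ nodes satisfies
\[
\s(\hansen(G))=3^d+p_G(C,S).
\]
Hence the $3^d$-conjecture holds for $\hansen(G)$.
\end{theorem}

To a sign vector $\sigma\in\{-1,0,1\}^d$ we attach the sets
\begin{gather*}
X:=\{c\in\hC:\sigma_c\ne0\},\qquad Y:=\{s\in S:\sigma_s\ne0\},\\
Z:=\{c\in\hC:N(c)\cap Y=\emptyset\}.
\end{gather*}
Conditions (A) and (B) then make sense for $\sigma$. Condition (A) says that $X\cap Z=\emptyset$. Since $0\in Z$, it forces $\sigma_0=0$. Hence $p_G(C,S)$ is the number of nonzero sign vectors that satisfy both (A) and (B). The theorem will follow from a list of all labels.

\begin{lemma}\label{list}
The labels of the vectors in $\rr^d$ are exactly the pairs
\begin{itemize}
\item[(a)] $(X\cup Z,\sigma)$, where $\sigma$ satisfies {\rm(A)};
\item[(b)] $(X,\sigma)$, where $\sigma\ne0$ satisfies {\rm(B)}.
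\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{cubes} and \ref{labels} we have to count labels. No pair is on both lists, because in (a) we have $0\in Z\setminus X$. Let $\Sigma_A$ and $\Sigma_B$ be the sets of sign vectors satisfying (A) and (B), respectively; both contain the zero vector. If (A) fails, then some node of $X$ is a nonneighbor of every node of $Y$, so (B) holds. Thus $|\Sigma_A\cup\Sigma_B|=3^d$, and
\[
\s(\hansen(G))=|\Sigma_A|+|\Sigma_B|-1=3^d+|\Sigma_A\cap\Sigma_B|-1=3^d+p_G(C,S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{list}]
Let $w$ have label $(T,\sigma)$. Then $X=\{c\in T:w_c\ne0\}$. Since $g(0)=|w_0|\ge0$, there are two cases.

If $\max g=0$, then $0\in T$, so $Y=\{s\in S:w_s\ne0\}$. By \eqref{gain}, the set $Z$ consists of those $c$ with $g(c)=|w_c|$. As $g\le0$, this equation is equivalent to $g(c)=w_c=0$. Hence $Z=T\setminus X$, and the label is on list (a).

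If $\max g>0$, then $w_c\ne0$ for all $c\in T$, so $X=T\ne\emptyset$. By the definition of $\sigma$, each node of $Y$ lies in $I_c$ for some $c\in T=X$. This is (B), and the label is on list (b).

Conversely, take a listed pair $(T,\sigma)$. Put $\delta:=0$ in case (a) and $\delta:=1$ in case (b), and define
\[
w_s:=\sigma_s\quad(s\in S),\qquad w_c:=\sigma_c\,\bigl(|N(c)\cap Y|+\delta\bigr)\quad(c\in\hC).
\]
Then $\sign(w)=\sigma$, where in case (a) we use (A). Moreover, $g(c)=\delta$ for $c\in X$, and $g(c)=-|N(c)\cap Y|$ for $c\notin X$. In case (a), therefore, $g$ is maximal exactly on $X\cup Z$. In case (b) it is maximal exactly on $X$, which is nonempty by (B) and $\sigma\ne0$. Finally, $X\cup Y\subseteq\bigcup_{c\in T}I_c$: we have $X\subseteq T$, and $Y$ is covered by $I_0$ in case (a) and by condition (B) in case (b). So $w$ has label $(T,\sigma)$.
\end{proof}

The proof explains the shape of the formula. Each of the $3^d$ sign vectors belongs to one or two faces, and it belongs to two exactly when it is counted by $p_G(C,S)$.

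\subsection{The $f$-vector.}
A label also gives the dimension of its face. For $Y\subseteq S$, let $N(Y)$ be the set of nodes of $C$ with a neighbor in $Y$. For $X\subseteq\hC$, put $\nN(X):=\bigcup_{c\in X}\nN(c)$.

\begin{corollary}
If $f_k$ is the number of $k$-dimensional faces of $\hansen(G)$, then
\begin{align*}
\sum_{k=0}^d f_kt^k={}&\sum_{Y\subseteq S}2^{|Y|}\,t^{\,d-|Y|-|N(Y)|}\,(1+2t)^{|N(Y)|}\\
&+\sum_{\emptyset\ne X\subseteq\hC}2^{|X|}\,t^{|X|-1}\,(2+t)^{|\nN(X)|}.
\end{align*}
\end{corollary}

\begin{proof}
The face with label $(T,\sigma)$ is the convex hull of the cubes $Q_c^w$ with $c\in T$. Such a cube has center $m_c=\sum_{i\in I_c}\sigma_ie_i$, which is supported on $X\cup Y$, and edge directions $e_i$ for $i\in I_c\setminus(X\cup Y)$. So the dimension of the face is the number of edge directions that occur plus the dimension of the affine hull of the centers. For $c\in X$, only $m_c$ has a nonzero $c$-coordinate.

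In case (a) we have $m_c=m_0$ for all $c\in Z$, so the centers contribute $|X|$. The edge directions are indexed by $Z\cup(S\setminus Y)$, which has $d-|Y|-|N(Y)|$ elements. Summing over $Y\subseteq S$, over $X\subseteq N(Y)$ and over the signs gives the first sum.

In case (b) the centers contribute $|X|-1$, and the edge directions are indexed by $\nN(X)\setminus Y$. Summing over $X\ne\emptyset$, over $Y\subseteq\nN(X)$ and over the signs gives the second sum.
\end{proof}

For the path on four nodes, the example of \cite{swz}, the two sums are
\[
4t+16t^2+20t^3+8t^4+t^5\qquad\text{and}\qquad 16+60t+82t^2+44t^3+8t^4.
\]
Thus $(f_0,\dots,f_5)=(16,64,98,64,16,1)$, for a total of $3^5+16$ nonempty faces.

\end{document}
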